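\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}
\newtheorem{defn}{Definition}

\begin{document}

\title[Laurent type expansions and multiple Stieltjes constants]
{The domain of convergence of the Laurent type expansion of multiple zeta functions
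and the growth of the multiple Stieltjes constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The multiple Stieltjes constants at an integer point define a power series which, by a
theorem of Saha, converges near that point and enters the Laurent type expansion of the
multiple zeta function. We determine, in every depth and at every integer point, the exact
domain of convergence of this series and all the poles of its sum. We then find the exact
growth rate of the constants as their order tends to infinity in an arbitrary direction,
and an asymptotic formula in almost every direction. The results are proved for multiple
polylogarithms with arbitrary parameters of modulus one.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{0,1,2,\ldots\}$. For a vector $\mathbf v$ we put $|\mathbf v|=\sum_l|v_l|$,
and for $\bk\in\N^r$ we put $\bk!=k_1!\cdots k_r!$. Let $r\ge1$ and let
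$\bz=(z_1,\ldots,z_r)$ have coordinates of modulus $1$. The multiple polylogarithm
\begin{equation}\label{Li}
\Li_\bz(s_1,\ldots,s_r):=\sum_{n_1>\cdots>n_r>0}
\frac{z_1^{n_1}\cdots z_r^{n_r}}{n_1^{s_1}\cdots n_r^{s_r}}
\end{equation}
converges absolutely when $\Re(s_1+\cdots+s_i)>i$ for $1\le i\le r$. For
$\bz=(1,\ldots,1)$ it is the multiple zeta function $\zeta(s_1,\ldots,s_r)$, whose
continuation to $\C^r$ and polar hyperplanes were obtained by Zhao \cite{Z} and by Akiyama,
Egami and Tanigawa \cite{AET}. For general $\bz$, see \cite{S1}.

Let $\ba\in\Z^r$ and $\bk\in\N^r$. The \emph{multiple Stieltjes constant} $\gamma_\bk$ at
$\ba$ is the constant term in the asymptotic expansion, as $N\to\infty$, of
\begin{equation}\label{trunc}
\sum_{N>n_1>\cdots>n_r>0}\ \prod_{l=1}^r\frac{z_l^{n_l}\log^{k_l}n_l}{n_l^{a_l}}
\end{equation}
(see Definition \ref{def-gamma}). Saha \cite{S2} introduced these numbers for $\zeta$. His
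main theorem \cite[Theorem 8]{S2} says that the series
\begin{equation}\label{series}
\sum_{\bk\in\N^r}\frac{\gamma_\bk}{\bk!}\,(a_1-s_1)^{k_1}\cdots(a_r-s_r)^{k_r}
\end{equation}
converges in some neighbourhood of $\ba$, and that its sum, the \emph{regularised}
function, is an explicit combination of the functions $\zeta(s_{i+1},\ldots,s_r)$ with
rational functions as coefficients. Inverting these relations gives a Laurent type
expansion of $\zeta$ at $\ba$. Mehta and Saha \cite{MS1,MS2} have extended the
construction and the theorem to the case where the $z_l$ are roots of unity. An earlier
expansion, based on a different family of constants, is due to Matsumoto, Onozuka and
Wakabayashi \cite{MOW}.

These theorems assert convergence only near $\ba$, whereas their prototype, the expansion
of $\zeta(s)-1/(s-1)$ at $s=1$, converges everywhere. Saha showed by examples that in
higher depth the regularised function has poles, some of which are not poles of $\zeta$
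\cite[Remark 8, Example 4]{S2}. Two questions arise: where does \eqref{series} converge,
and how large is $\gamma_\bk$?

We answer both, for all $r$, $\ba$ and $\bz$. Theorem \ref{thm-poles} lists the polar
hyperplanes of the regularised function and shows that the domain of convergence of
\eqref{series} is given by inequalities
$$
|s_{i+1}-a_{i+1}|+\cdots+|s_j-a_j|<\delta_{ij},
$$
with explicit $\delta_{ij}\in\{1,2,\ldots,\infty\}$. The whole Laurent type expansion is
valid on this domain. For $\zeta$, the classical case is the only one in which
\eqref{series} converges everywhere.

The domain of convergence gives only upper bounds for the coefficients in a prescribed
direction. Theorem \ref{thm-growth} computes
$$
\limsup_{|\bk|\to\infty,\ \bk/|\bk|\to\kappa}\ \Big|\frac{\gamma_\bk}{|\bk|!}\Big|^{1/|\bk|}
$$
for every direction $\kappa$, without any genericity assumption and allowing coordinates of
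$\kappa$ to vanish. Theorem \ref{thm-asymp} refines this to an asymptotic formula for the
positive directions outside a locally finite union of hyperplanes, whenever the upper limit
is not zero. For example, for $\zeta$ at $(1,1)$ and at $(1,1,1)$ we get, in every positive
direction,
$$
\frac{\gamma_{k_1,k_2}}{|\bk|!}=-\frac12+O\Big(\frac1{|\bk|}\Big),\qquad
\frac{\gamma_{k_1,k_2,k_3}}{|\bk|!}=\frac{|\bk|}2\Big(\frac1{k_1}-\frac1{k_3}\Big)
+O\Big(\frac1{|\bk|}\Big).
$$
The classical Stieltjes constants behave quite differently, since
$|\gamma_k/k!|^{1/k}\to0$. Their asymptotics are due to Matsuoka \cite{Ma} and to Knessl
and Coffey \cite{KC}. We know of no earlier asymptotic result in higher depth.

\begin{rmk}
Iterated Euler--Maclaurin summation is a standard tool in this subject (see
\cite{AET,MP}), and the rational functions that it produces here are essentially those of
\cite{S2,MS2}. To study the coefficients we replace the Cauchy torus by products of
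vertical lines, following Baryshnikov, Melczer and Pemantle \cite{BMP}. Their paper gives
algorithms for a function with poles on a given finite arrangement of hyperplanes. Our task
is to find the contributing points and their multiplicities in closed form, in all depths,
and to rule out cancellation. The products of signs that occur have the same shape as
Joyce's wall-crossing coefficients \cite[\S4.1]{J}. The proofs below do not use the results
of these papers.
\end{rmk}

Section \ref{sec-trunc} deals with the truncated sums and defines the constants. The poles
and the domain of convergence are found in Section \ref{sec-poles}. The two theorems on
growth are stated in Section \ref{sec-growth}. They are deduced in Section
\ref{sec-proofs} from an expansion which is established in Section \ref{sec-wall}.

\section{Truncated sums and multiple Stieltjes constants}\label{sec-trunc}

We fix $r$, $\bz$ and $\ba$, and put $\bw=\ba-\bs$. For $0\le i\le j\le r$ we write
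$(i,j]=\{i+1,\ldots,j\}$ and $z_{ij}=z_{i+1}\cdots z_j$. For every vector $\mathbf v$ other
than $\bz$, we write $v_{ij}=v_{i+1}+\cdots+v_j$. Set
$$
I:=\{0\le i\le r: z_{0i}=1\},\qquad \nu_i:=i-a_{0i},\qquad
x_{ij}:=j-i-s_{ij}=\nu_j-\nu_i+w_{ij}.
$$
Thus $0\in I$, and $I=\{0,\ldots,r\}$ in the case of $\zeta$. Let
$L_i:=\Li_{(z_{i+1},\ldots,z_r)}(s_{i+1},\ldots,s_r)$, and let $Z_i(N)$ be the part of this
series with $n_{i+1}<N$. By convention $L_r=Z_r(N)=1$.

If $\ell$ is an affine form, the notation $u\approx v/\ell$ means that $u$ has at most a
simple pole along $\ell=0$ and that $\ell u$ restricts to $v$ on this hyperplane.

\subsection{A family of rational functions}

Define the Apostol--Bernoulli numbers $B_m(z)$, and functions $\beta_m$, by
$$
\frac{t}{ze^t-1}=\sum_{m\ge0}B_m(z)\frac{t^m}{m!},\qquad
\beta_m(z,v):=\frac{B_m(z)}{v}\binom vm .
$$
Then $\beta_0(1,v)=1/v$ and $\beta_0(z,v)=0$ for $z\ne1$, while $\beta_m$ is a polynomial in
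$v$ for $m\ge1$. For $|z|=1$, the set $E(z):=\{m:B_m(z)\ne0\}$ is given by
$$
E(1)=\{0,1,2,4,6,\ldots\},\quad E(-1)=\{1,2,4,6,\ldots\},\quad
E(z)=\{1,2,3,\ldots\}\ \ (z\ne\pm1).
$$
Indeed, $B_m(-1)=(2^m-1)B_m(1)$. If $z\ne\pm1$ has argument $2\theta$, then
$B_1(z)=1/(z-1)$, and for $m\ge2$ the number $B_m(z)$ is a non-zero multiple of
$\cot^{(m-1)}\theta$. Up to sign this derivative is a non-zero even or odd polynomial with
non-negative coefficients, evaluated at the non-zero real number $\cot\theta$.

For $i\le j$ and $n\in\Z$, we define the sumset and the rational function
\begin{gather}
S_{ij}:=E(z_{0i})+E(z_{0,i+1})+\cdots+E(z_{0,j-1}),\notag\\
c^n_{ij}:=\sum_{\substack{m_i,\ldots,m_{j-1}\ge0\\ m_i+\cdots+m_{j-1}=n}}\
\prod_{l=i}^{j-1}\beta_{m_l}(z_{lj},\,x_{lj}-m_{l+1}-\cdots-m_{j-1}).\label{c}
\end{gather}
In particular $S_{jj}=\{0\}$, $c_{jj}^0=1$ and $c^n_{jj}=0$ for $n\ne0$. For $\zeta$, the set
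$S_{ij}$ is $\{0\}$, $E(1)$ or $\N$ according as $j-i$ is $0$, $1$ or at least $2$. The
function $c^n_{ij}$ depends only on $s_{i+1},\ldots,s_j$, and for $i<j$ we have
\begin{equation}\label{c-rec}
c^n_{ij}=\sum_{m=0}^n\beta_{n-m}(z_{ij},x_{ij}-m)\,c^m_{i+1,j}.
\end{equation}

\begin{lem}\label{lem-c}
{\rm a)} Let $j\in I$ and $i\le j$. Then $c^n_{ij}\ne0$ if and only if $n\in S_{ij}$, and
the functions $c^n_{ij}$ with $n\in S_{ij}$ are pairwise distinct.

{\rm b)} The poles of $c^n_{ij}$ lie on the hyperplanes $x_{hj}=m$, where $i\le h<j$,
$z_{hj}=1$ and $m\in\N$. Along such a hyperplane,
$c^n_{ij}\approx c_{ih}^{n-m}c^m_{h+1,j}/(x_{hj}-m)$.
\end{lem}

\begin{proof}
a) Here $z_{lj}=\overline{z_{0l}}$, so all terms of \eqref{c} vanish if $n\notin S_{ij}$.
Otherwise, in the independent variables $x_{lj}$ ($i\le l<j$), the homogeneous part of
highest degree is $\sum\prod_l B_{m_l}(z_{lj})x_{lj}^{m_l-1}/m_l!$. Its monomials are
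distinct and not all zero, so $c^n_{ij}$ has degree exactly $n-(j-i)$.

b) The terms with a pole along $x_{hj}=m$ are those with $m_h=0$ and
$m_{h+1}+\cdots+m_{j-1}=m$, and they require $z_{hj}=1$. Their factors with $l>h$ sum to
$c^m_{h+1,j}$. For $l<h$ we have $z_{lj}=z_{lh}$, and $x_{lj}-m=x_{lh}$ on the hyperplane.
So the factors with $l<h$ sum to $c^{n-m}_{ih}$.
\end{proof}

\subsection{Expansion of the truncated sums}

Let $T_A$ be the tube $|\Re s_l|<A$ ($1\le l\le r$). For meromorphic functions $u_N$ on
$T_A$, we write $u_N=O_i(N^{-M})$ if there are a constant $C$ and a product $Q$ of forms
$x_{hj}-m$, with $i\le h<j$ and $m\in\N$, such that for all $N\ge1$ the function $Qu_N$ is
holomorphic on $T_A$ and bounded by $C(1+|\bs|)^CN^{-M}$.

\begin{prop}\label{prop-exp}
The function $L_i$ is meromorphic on $\C^r$. Its poles lie on the hyperplanes $x_{ij}=m$,
where $j>i$, $z_{ij}=1$ and $m\in\N$, and there $L_i\approx c^m_{i+1,j}L_j/(m-x_{ij})$. If
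$A,M>1$ and $K$ is large enough, then on $T_A$ we have $L_i=O_i(1)$ and
\begin{equation}\label{Z-exp}
Z_i(N)=\sum_{j=i}^r\sum_{n=0}^K c^n_{ij}\,L_j\,z_{ij}^N N^{x_{ij}-n}+O_i(N^{-M}).
\end{equation}
\end{prop}

\begin{proof}
Let $|z|=1$, $K\ge1$, $g(t)=t^v/v$ and
$G(n)=z^n\sum_{m\le K}B_m(z)g^{(m)}(n)/m!$. By Taylor's formula and the definition of
$B_m(z)$, the function $G(n+1)-G(n)-z^nn^{v-1}$ is entire in $v$ and is
$O(\sup_{[n,n+1]}|g^{(K+1)}|)$. Summing over $n$, we obtain, in every vertical strip
contained in $\Re v\le K-1$,
\begin{equation}\label{EM}
\sum_{0<n<N}z^nn^{v-1}=\Li_z(1-v)+z^N\sum_{m=0}^K\beta_m(z,v)N^{v-m}
+O\big((1+|v|)^KN^{\Re v-K}\big),
\end{equation}
with a holomorphic error term. The constant is identified by taking $\Re v<0$. The case
$N=1$ shows that $\Li_z(1-v)+B_0(z)/v$ is entire, of polynomial growth in vertical strips.

We now use descending induction on $i$, the case $i=r$ being trivial. We have
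$Z_i(N)=\sum_{0<n<N}z_{i+1}^nn^{-s_{i+1}}Z_{i+1}(n)$. Insert the expansion of $Z_{i+1}(n)$
with error $O_{i+1}(n^{-M-A-1})$. This error contributes $F+O_{i+1}(N^{-M})$, where
$F=O_{i+1}(1)$ does not depend on $N$. Apply \eqref{EM} to the other terms and use
\eqref{c-rec}. For large $K$ the terms in $N^{x_{ij}-n}$ with $n>K$ are $O_i(N^{-M})$, and
we get \eqref{Z-exp} with $L_i$ replaced by
\begin{equation}\label{L-formula}
F+\sum_{j>i}\sum_{m=0}^Kc^m_{i+1,j}\,L_j\,\Li_{z_{ij}}(1+m-x_{ij}).
\end{equation}
Letting $N\to\infty$ where all $\Re s_l>1$, we see that \eqref{L-formula} continues $L_i$
to $T_A$. It is $O_i(1)$, and it has the stated behaviour along $x_{ij}=m$. As $A$ is
arbitrary, $L_i$ is meromorphic on $\C^r$. The equation of any other polar hyperplane would
not involve $s_{i+1}$. Such a hyperplane meets the region of absolute convergence of $L_i$,
so it is not polar.
\end{proof}

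\begin{rmk}\label{rmk-growth}
If $u$ is holomorphic on a tube, $\ell$ is a non-constant affine form and $\ell u$ has
polynomial growth, then $u$ has polynomial growth on tubes over compact subsets of the
base. This follows from the maximum principle on small discs transversal to $\ell=0$.
Hence factors of $Q$ which do not correspond to poles can be discarded from such estimates.
\end{rmk}

\subsection{The constants}

For $i<j$ in $I$ (also $j=0$ in the first formula) and $\mu,d\in\Z$, put
\begin{equation}\label{def-f}
\varphi_j^\mu:=c_{0j}^{\nu_j-\mu},\qquad \rho_{ij}^d:=c_{i+1,j}^{\nu_j-\nu_i+d},
\qquad f:=\sum_{j\in I}\varphi_j^0L_j .
\end{equation}
From now on we regard all these as functions of $\bw$. Let $\T$ be the torus
$|w_l|=3^{-l}$ ($1\le l\le r$). On $\T$ we have $0<|w_{ij}|<1/2$ for all $i<j$, so the
$L_j$ and $c^n_{ij}$ are holomorphic near $\T$. Let $[u]_\bk$ denote the coefficient of
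$\bw^\bk$ in the Laurent series of $u$ on $\T$.

\begin{prop}\label{prop-gamma}
For $\bk\in\N^r$, the sum \eqref{trunc} can be written uniquely as
$\sum_{|\omega|=1}\omega^NF_\omega(N,\log N)+o(1)$, where the $F_\omega$ are polynomials and
only finitely many are non-zero. Moreover $F_1(0,0)=\bk!\,[f]_\bk$.
\end{prop}

\begin{proof}
Suppose that such an expression tends to $0$. Divide it by the largest monomial that occurs,
multiply by $\overline\omega^N$ and average over $N$. The coefficient of that monomial in
each $F_\omega$ then vanishes, which proves uniqueness.

The sum \eqref{trunc} is $\bk!\,[Z_0(N)]_\bk$. By \eqref{Z-exp}, uniformly on $\T$,
$$
Z_0(N)=\sum_{j=0}^r\ \sum_{0\le n\le\nu_j}z_{0j}^NN^{\nu_j-n}
\sum_{q\ge0}\frac{\log^qN}{q!}\,w_{0j}^q\,c^n_{0j}L_j+o(1).
$$
The product of $c^n_{0j}L_j$ with the homogeneous polynomial $\prod_{h<l}w_{hl}$ is
holomorphic on the closed polydisc bounded by $\T$. So the total degrees in the Laurent
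series of $c^n_{0j}L_j$ are bounded below, and $[w_{0j}^qc^n_{0j}L_j]_\bk=0$ for large $q$.
This gives the required form. The constant term of $F_1$ comes from $j\in I$, $n=\nu_j$ and
$q=0$.
\end{proof}

\begin{defn}\label{def-gamma}
We set $\gamma_\bk:=F_1(0,0)$. For $\zeta$ and for roots of unity, these are the constants
of \cite{S2} and \cite{MS1} respectively.
\end{defn}

\section{The poles and the domain of convergence}\label{sec-poles}

\subsection{Statement of the theorem}

For $i<j$ in $I$, let $\Pi_{ij}$ be the set of non-zero integers $d$ such that
\begin{equation}\label{Pi}
\nu_j-\nu_i+d\in S_{i+1,j}\qquad\text{and}\qquad
\{\nu_i,\ \nu_i-d\}\cap S_{0i}\ne\varnothing .
\end{equation}
Let $\delta_{ij}$ be the least value of $|d|$ on $\Pi_{ij}$, or $\infty$ if this set is
empty. By the domain of convergence of a power series we mean the interior of the set where
it converges absolutely.

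\begin{thm}\label{thm-poles}
Let $\ba\in\Z^r$ and $|z_1|=\cdots=|z_r|=1$.

{\rm a)} The meromorphic function $f$ of \eqref{def-f} is holomorphic at $\bs=\ba$, and
\eqref{series} is its Taylor series there.

{\rm b)} The polar hyperplanes of $f$ are exactly the hyperplanes $w_{ij}=d$, with $i<j$ in
$I$ and $d\in\Pi_{ij}$. The poles are simple, and
\begin{equation}\label{res-f}
f\approx\frac{(\varphi_i^0-\varphi_i^d)\,\rho_{ij}^d\,L_j}{d-w_{ij}}.
\end{equation}

{\rm c)} The domain of convergence of \eqref{series} is
$$
\cD:=\{\bs\in\C^r:\ |s_{i+1}-a_{i+1}|+\cdots+|s_j-a_j|<\delta_{ij}
\ \text{ for all } i<j\text{ in }I\}.
$$
\end{thm}

For roots of unity, part a) is a form of the theorems of \cite{S2,MS2}.

\begin{exm}
Consider $\zeta$ at $(1,\ldots,1)$, where all $\nu_i$ vanish. The set $\Pi_{ij}$ is empty
if $j-i=1$, is $\{1,2,4,6,\ldots\}$ if $j-i=2$, and consists of all positive integers if
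$j-i\ge3$. So $\cD$ is the ball $|\bs-\ba|<1$ for every $r\ge2$. The same ball is obtained
at any $\ba$ with $r\ge3$ and $a_1+\cdots+a_r\le r+1$, because then $1\in\Pi_{0r}$.
\end{exm}

\begin{exm}\label{exm-42}
For $\zeta$ at $(-4,2)$ we have $\nu_1=5$ and $\nu_2=4$. Hence $\delta_{01}=5$,
$\delta_{02}=2$ and $\delta_{12}=1$, and $\cD$ is given by $|s_1+4|+|s_2-2|<2$ and
$|s_2-2|<1$. The last condition comes from the hyperplane $s_2=1$, which is not a pole of
$\zeta(s_1,s_2)$.
\end{exm}

\begin{proof}[Proof of Theorem \ref{thm-poles}]
For indices in $I$, Proposition \ref{prop-exp} and Lemma \ref{lem-c} b) read
\begin{equation}\label{rules}
L_i\approx\frac{\rho_{ij}^dL_j}{d-w_{ij}},\qquad
\varphi_j^\mu\approx-\frac{\varphi_i^{\mu+d}\rho_{ij}^d}{d-w_{ij}},\qquad
\rho_{ij}^d\big|_{w_{ij}=d}\approx\frac{\rho_{ih}^{d'}\rho_{hj}^{d-d'}}{d'-w_{ih}}
\quad(i<h<j),
\end{equation}
where $d,d'\in\Z$, and these functions have no other poles. Thus the poles of $f$ lie on
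hyperplanes $w_{ij}=d$ with $i<j$ in $I$. Only the terms $\varphi_i^0L_i$ and
$\varphi_j^0L_j$ can be singular along such a hyperplane, and \eqref{rules} gives
\eqref{res-f} for every $d\in\Z$.

The numerator of \eqref{res-f} does not involve $s_{i+1}$. It therefore vanishes on the
hyperplane only if one of its three factors is identically zero. The Dirichlet series $L_j$
is not zero. By Lemma \ref{lem-c} a), $\rho^d_{ij}\ne0$ is equivalent to the first condition
of \eqref{Pi}, and $\varphi_i^0\ne\varphi_i^d$ is equivalent to the second together with
$d\ne0$. This proves b). In particular $f$ is holomorphic for $|\Re\bw|<1$, and a) follows
from Proposition \ref{prop-gamma}.

The domain of convergence is the union of the open polydiscs centred at $\ba$ on which $f$
is holomorphic. The polydisc of radii $R_1,\ldots,R_r$ avoids $w_{ij}=d$ if and only if
$R_{i+1}+\cdots+R_j\le|d|$. This proves c).
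\end{proof}

\begin{cor}
The series \eqref{series} converges on all of $\C^r$ if and only if either $I=\{0\}$, or
$I=\{0,1\}$ and $a_1=1$.
\end{cor}

\begin{proof}
If $j\in I$ and $j\ge2$, then $\Pi_{0j}$ is infinite. If $1\in I$, then
$\Pi_{01}=\{a_1-1\}\setminus\{0\}$.
\end{proof}

\subsection{The Laurent type expansion}

For $h\in I$, let $f_h$ be the regularised function attached to $(z_{h+1},\ldots,z_r)$ and
$(a_{h+1},\ldots,a_r)$, with $f_r=1$ if $r\in I$. Put
$$
R_h:=\sum_{\substack{0=j_0<\cdots<j_p=h\\ p\ge0,\ j_b\in I}}(-1)^p
\prod_{b=1}^pc_{j_{b-1}j_b}^{\nu_{j_b}-\nu_{j_{b-1}}} .
$$

\begin{cor}
We have $\Li_\bz=\sum_{h\in I}R_hf_h$. The largest open set on which the power series of all
the $f_h$ with $R_h\ne0$ converge absolutely is $\cD$.
\end{cor}

\begin{proof}
The identity is obtained, as in \cite{S2,MS2}, by inverting the unitriangular system
$f_h=\sum_{j\in I,\,j\ge h}c_{hj}^{\nu_j-\nu_h}L_j$. If $R_h\ne0$, then $\nu_h\in S_{0h}$ by
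Lemma \ref{lem-c} a). The poles of $f_h$ are given by \eqref{Pi} with $i\ge h$, the second
condition being replaced by $\{\nu_i-\nu_h,\nu_i-\nu_h-d\}\cap S_{hi}\ne\varnothing$. Since
$S_{0h}+S_{hi}=S_{0i}$, they are all poles of $f$. So the series of $f_h$ converges on
$\cD$. Finally, $R_0=1$ and $f_0=f$.
\end{proof}

\section{Growth of the multiple Stieltjes constants}\label{sec-growth}

A \emph{direction} is a vector $\kappa\in\R_{\ge0}^r$ with $|\kappa|=1$. It is
\emph{positive} if no coordinate vanishes. We write $\bk\rightsquigarrow\kappa$ when
$|\bk|\to\infty$ and $\bk/|\bk|\to\kappa$. The growth of $\gamma_\bk$ is governed by
iterated residues of $f$, which are indexed as follows.

\begin{defn}\label{def-pattern}
Consider elements $j_0<\cdots<j_p$ of $I$ with $p\ge1$, non-zero integers
$d_1,\ldots,d_p$, and signs $e_0,\ldots,e_p\in\{\pm1\}$, not all equal. Put $D_0=0$,
$$
D_b:=d_1+\cdots+d_b,\qquad D^-:=\max_{e_b=-1}D_b,\qquad D^+:=\min_{e_b=1}D_b .
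$$
These data form a \emph{pattern} $\pi$ if $D^-<D^+$ and
$$
\nu_{j_b}-\nu_{j_{b-1}}+d_b\in S_{j_{b-1}+1,j_b}\ \ (1\le b\le p),\qquad
\{\nu_{j_0}-D^-,\ \nu_{j_0}-D^+\}\cap S_{0j_0}\ne\varnothing .
$$
The sets $(j_{b-1},j_b]$ are the \emph{blocks} of $\pi$, and we write
$v_{(b)}=v_{j_{b-1}j_b}$ for any vector $\mathbf v$.
\end{defn}

The patterns with one block correspond to the polar hyperplanes of $f$. By Lemma
\ref{lem-c} a), the last displayed conditions say precisely that the functions
$$
C_\pi:=e_0\cdots e_p\,\big(\varphi_{j_0}^{D^+}-\varphi_{j_0}^{D^-}\big)L_{j_p},\qquad
\rho_\pi:=C_\pi\prod_{b=1}^p\rho_{j_{b-1}j_b}^{d_b}
$$
are not identically zero.

We say that $\pi$ is \emph{adapted} to $\kappa$ if $\kappa_{j_0j_p}=1$ and $\kappa_{(b)}>0$
for all $b$. In that case we put
$$
t_b:=\frac{\kappa_{(b)}}{d_b}\ \ (1\le b\le p),\qquad t_0=t_{p+1}:=0,\qquad
H_\pi(\kappa):=\prod_{b=1}^p|t_b|^{\kappa_{(b)}},
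$$
and we call $\pi$ \emph{admissible} at $\kappa$ if
\begin{equation}\label{adm}
e_b\,(t_b-t_{b+1})\ge0\qquad(0\le b\le p).
\end{equation}
Only finitely many of the \emph{heights} $H_\pi(\kappa)$ exceed a given positive number. Let
$H(\kappa)$ be the largest height of an admissible pattern, or $0$ if there is none. The
admissible patterns of height $H(\kappa)$ are called \emph{dominant}.

\begin{thm}\label{thm-growth}
Let $\ba\in\Z^r$ and $|z_1|=\cdots=|z_r|=1$. For every direction $\kappa$,
$$
\limsup_{\bk\rightsquigarrow\kappa}\Big|\frac{\gamma_\bk}{|\bk|!}\Big|^{1/|\bk|}=H(\kappa).
$$
\end{thm}

Suppose now that $\kappa$ is positive. An adapted pattern then has $j_0=0$, $j_p=r$ and
$C_\pi=\pm1$, so $\rho_\pi$ is a rational function. Adapted patterns with one block are
always admissible. Hence $H(\kappa)>0$ unless $z_1\cdots z_r\ne1$ or $r=a_1=1$. We call an
admissible pattern \emph{regular} at $\kappa$ if the inequalities \eqref{adm} are strict and
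$d_b\,\kappa_{j_{b-1}h}/\kappa_{(b)}\notin\Z$ whenever $j_{b-1}<h<j_b$. Let $\bw_\pi(\bk)$ be
the point whose $l$-th coordinate is $d_bk_l/k_{(b)}$ for $l$ in the $b$-th block.

\begin{thm}\label{thm-asymp}
Let $\kappa$ be a positive direction with $H(\kappa)>0$, at which all dominant patterns are
regular. Then, along any sequence $\bk\rightsquigarrow\kappa$,
$$
\gamma_\bk=\sum_{\pi\ \mathrm{dominant}}
\Big(\rho_\pi(\bw_\pi(\bk))+O\big(|\bk|^{-1}\big)\Big)
\prod_{b=1}^p\frac{k_{(b)}!}{|d_b|\,d_b^{\,k_{(b)}}} .
$$
\end{thm}

A pattern with one block has constant height, so only finitely many patterns can be dominant
on a compact set of positive directions. The regularity hypothesis therefore excludes only a
locally finite union of hyperplanes. In the excluded directions, and in those which are not
positive, we obtain the growth rate but no asymptotic formula.

\begin{exm}
Suppose that $r\in I$ and that $\Pi_{0r}$ contains $1$ or $-1$. This is so for $\zeta$ when
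$r\ge3$ and $a_1+\cdots+a_r\le r+1$. In every positive direction the dominant patterns have
one block and $d_1=\pm1$, and they are regular. Hence
$$
\frac{\gamma_\bk}{|\bk|!}=\rho_{0r}^{1}\Big(\frac{\bk}{|\bk|}\Big)
-(-1)^{|\bk|}\rho_{0r}^{-1}\Big(-\frac{\bk}{|\bk|}\Big)+O\big(|\bk|^{-1}\big),
$$
where the superscripts are the values of $d$. For $\zeta$ at $(1,\ldots,1)$ with $r\ge2$,
formula \eqref{c} turns this into
$$
\frac{\gamma_\bk}{|\bk|!}=\frac{|\bk|^{r-2}}{2}\sum_{h=1}^{r-1}
\frac{(-1)^h}{\prod_{0<l<h}k_{0l}\,\prod_{h<l<r}k_{lr}}+O\big(|\bk|^{-1}\big).
$$
\end{exm}

\begin{exm}
For $\zeta$ at $(2,2)$, the numbers $(-1)^{|\bk|}\gamma_\bk$ are the partial derivatives of
$\zeta$. In a positive direction, the pattern with $d_1=d_2=1$ is admissible exactly when
$\kappa_1\ge\kappa_2$, and it competes with the single block with $d_1=2$. We get
$$
\gamma_\bk\sim k_1!\,k_2!\quad(\kappa_1>\kappa_2>0),\qquad
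\gamma_\bk\sim\frac{|\bk|}{k_2-k_1}\cdot\frac{|\bk|!}{2^{|\bk|+1}}\quad(\kappa_2>\kappa_1>0).
$$
\end{exm}

\begin{exm}
The growth rate need not be continuous. In Example \ref{exm-42} we have $H(0,1)=1$, while
$H(\kappa)=1/2$ in every other direction.
\end{exm}

\section{A wall-crossing formula}\label{sec-wall}

\subsection{The setting}

Fix a direction $\kappa$, and let $P=\{l:\kappa_l>0\}$ and $\kappa_*=\min_{l\in P}\kappa_l$.
The variables $w_l$ with $l\notin P$ will be frozen at small values. We fix
$\by\in\C^r$ with $y_l=0$ for $l\in P$, put $\alpha=\Re\by$, and assume that
\begin{equation}\label{y}
|\by|<3^{-r-1}\kappa_*,\qquad
\alpha_{ij}\ne0\ \text{ whenever } i<j\text{ and }(i,j]\cap P=\varnothing .
\end{equation}
For $\bk$ supported on $P$, let $g_\bk(\by)$ be the coefficient of $\bw^\bk$ in $f$ after
the substitution $w_l=y_l$ ($l\notin P$). If $\kappa$ is positive, then $\by=0$ and
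$g_\bk=\gamma_\bk/\bk!$.

We also fix an auxiliary direction $\lambda$ with support $P$ and $\lambda_l\ge\kappa_l/2$,
whose non-zero coordinates are linearly independent over $\Q(\alpha_1,\ldots,\alpha_r)$. It
can be taken arbitrarily close to $\kappa$.

Finally, fix a sequence $\bk\rightsquigarrow\kappa$ of indices supported on $P$. For a
complex sequence $u=(u_\bk)$, defined from some point on, put
$\|u\|=\limsup|u_\bk|^{1/|\bk|}$. The sequences with $\|u\|<\infty$ form a ring, in which
$\|u+v\|\le\max(\|u\|,\|v\|)$, $\|uv\|\le\|u\|\|v\|$, and constants have seminorm at most
$1$. Let $\cA$ be its separated completion. A series whose terms tend to $0$ converges in
$\cA$, and such series may be rearranged and multiplied freely.

\subsection{Three families of integrals}

Choose signs $\epsilon=(\epsilon_l)_{l\in P}$. Let $\xi$ range over the convex set of real
vectors with $\epsilon_l\xi_l>0$ for $l\in P$ and $\xi_l=\alpha_l$ for $l\notin P$. Let
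$\Gamma_{ij}(\xi)$ be the set of $(w_{i+1},\ldots,w_j)$ with $\Re w_l=\xi_l$ for $l\in P$ and
$w_l=y_l$ for $l\notin P$. We give it the measure $\prod_{l\in P\cap(i,j]}d\Im w_l/2\pi$, and
we put $K_{ij}=\prod_{l\in P\cap(i,j]}\epsilon_lw_l^{-k_l-1}$. For $i,j\in I$ and
$\mu,d\in\Z$, define
\begin{gather*}
U_i(\xi):=\int_{\Gamma_{ir}(\xi)}L_iK_{ir},\qquad
X_j^\mu(\xi):=\int_{\Gamma_{0j}(\xi)}\varphi_j^\mu K_{0j},\\
V_{ij}^d(\xi):=\int_{\Gamma_{ij}(\xi)\cap\{w_{ij}=d\}}\rho_{ij}^dK_{ij}.
\end{gather*}
In the last integral we require that $(i,j]$ meet $P$ and that $\xi_{ij}=d$, and we omit one
factor of the measure (it does not matter which). An integral in no variables is the value
of the integrand. Each integral depends only on the coordinates of $\xi$ in its own
interval.

The point $\xi$ must avoid the \emph{walls}. They are $\xi_{ih}=d'$ ($h>i$) for $U_i$,
$\xi_{hj}=d'$ ($h<j$) for $X_j^\mu$, and $\xi_{ih}=d'$ ($i<h<j$) for $V_{ij}^d$, where
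$d'\in\Z$. By \eqref{y}, the non-empty walls of a given integral are distinct hyperplanes of
the convex set in which $\xi$ varies.

Off the walls, $L_i$, $\varphi_j^\mu$ and $\rho_{ij}^d$ have polynomial growth, by
Proposition \ref{prop-exp} and Remark \ref{rmk-growth}. Since $k_l\to\infty$ for $l\in P$,
the integrals converge from some point of the sequence on, and are locally constant in $\xi$.
As $|w_l|\ge|\xi_l|$, an integral over the interval $(i,j]$ has seminorm at most
\begin{equation}\label{trivial}
\prod_{l\in P\cap(i,j]}|\xi_l|^{-\kappa_l}.
\end{equation}

Suppose that $\xi$ crosses a single wall, so that $\xi_{ih}$ (or $\xi_{hj}$, in the case of
$X_j^\mu$) increases through $d'$. If $h\notin I$, nothing changes. If $h\in I$, we shift
one line of integration and use \eqref{rules}. The residue is a product of functions of
disjoint sets of variables, and we find that
\begin{equation}\label{jumps}
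\begin{split}
&U_i\ \text{ decreases by }\ V_{ih}^{d'}U_h,\qquad
V_{ij}^d\ \text{ decreases by }\ V_{ih}^{d'}V_{hj}^{d-d'},\\
&X_j^\mu\ \text{ increases by }\ X_h^{\mu+d'}V_{hj}^{d'},
\end{split}
\end{equation}
the products being evaluated at the point of crossing.

A \emph{chain} $\pi$ consists of elements $j_0<\cdots<j_p$ of $I$, with $p\ge0$, and integers
$d_1,\ldots,d_p$, subject to the following condition. Each block meets $P$, and
$\tilde d_b:=d_b-\alpha_{(b)}$ satisfies $\epsilon_l\tilde d_b>0$ for all $l\in P$ in the
$b$-th block. We keep the notation $D_b$, and put $\tilde t_0=\tilde t_{p+1}=0$ and
$$
\tilde t_b:=\frac{\lambda_{(b)}}{\tilde d_b},\qquad
W_\pi:=\prod_{b=1}^pV_{j_{b-1}j_b}^{d_b}\big(\alpha+\lambda/\tilde t_b\big).
$$
By \eqref{y} and the choice of $\lambda$, these base points lie on no wall, and
$\tilde t_b\ne\tilde t_{b+1}$ if $p\ge1$. From \eqref{trivial},
\begin{equation}\label{W-bound}
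\|W_\pi\|\le\prod_{l\in P\cap(j_0,j_p]}\lambda_l^{-\kappa_l}\,
\prod_{b=1}^p|\tilde t_b|^{\kappa_{(b)}} .
\end{equation}
The $|\tilde d_b|$ are bounded away from $0$, so $\|W_\pi\|\to0$ as
$\max_b|d_b|\to\infty$. Hence all the series below converge in $\cA$. For $0\le b\le p$ and
$v\in\R$, put
$$
Y_b:=D_b-\xi_{j_0j_b},\qquad
\sigma_b(v):=\tfrac12\big(\sgn(\tilde t_b-\tilde t_{b+1})+\sgn(Y_b-v)\big).
$$
Summation by parts gives, for every $v$,
\begin{equation}\label{abel}
\sum_{b=0}^p(\tilde t_b-\tilde t_{b+1})(Y_b-v)=\sum_{b=1}^p\lambda_{(b)}(1-q_b),
\qquad q_b:=\frac{\xi_{(b)}-\alpha_{(b)}}{\tilde d_b}>0 .
\end{equation}

\begin{prop}\label{prop-wall}
For $\xi$ off the walls, the following identities hold in $\cA$. The sums run over chains,
and $L_{j_p}$ and $\varphi_{j_0}^{\mu+D_p}$ are evaluated at $\bw=\by$.
\begin{align}
V_{ij}^d(\xi)&=\sum_{j_0=i,\ j_p=j,\ D_p=d}W_\pi\prod_{0<b<p}\sigma_b(0),\label{V}\\
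U_i(\xi)&=\sum_{j_0=i,\ \kappa_{j_pr}=0}W_\pi\,L_{j_p}\prod_{0<b\le p}\sigma_b(0),\label{U}\\
X_j^\mu(\xi)&=\sum_{\kappa_{0j_0}=0,\ j_p=j}\varphi_{j_0}^{\mu+D_p}\,W_\pi
\prod_{0\le b<p}\sigma_b(Y_p).\label{X}
\end{align}
\end{prop}

\begin{proof}
We prove \eqref{V} first and then \eqref{U} and \eqref{X}, each by induction on the length
of the interval. If the interval of $U_i$ or $X_j^\mu$ does not meet $P$, only the chain with
$p=0$ occurs and the identity is trivial. We exclude this case.

We first compare the jumps of the two sides. When $\xi_{ih}$ increases through $d'$, the
terms of \eqref{V} or \eqref{U} that can change are those with $j_b=h$ and $D_b=d'$ for some
$b$, and the factor $\sigma_b(0)$ decreases by $1$. Cut these chains at $h$. Since $Y_b=0$ on
the wall, the remaining factors are those attached to the two pieces. By induction they sum
to $V_{ih}^{d'}V_{hj}^{d-d'}$ or $V_{ih}^{d'}U_h$. Likewise, when $\xi_{hj}$ increases
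through $d'$, the factor $\sigma_b(Y_p)$ of \eqref{X} increases by $1$ in the terms with
$j_b=h$ and $D_p-D_b=d'$. Here $Y_b=Y_p$ on the wall, and the remaining factors sum to
$X_h^{\mu+d'}V_{hj}^{d'}$. These are the jumps \eqref{jumps}. Any two points can be joined by
a path crossing finitely many walls, one at a time. Hence the difference of the two sides is
an element of $\cA$ independent of $\xi$.

It remains to show that this element is zero. In each formula, the omitted factors
$\sigma_b(v)$ are those for which $Y_b=v$. So, by \eqref{abel}, a chain with a non-zero
coefficient satisfies
\begin{equation}\label{positive}
\sum_b\lambda_{(b)}(1-q_b)>0,
\end{equation}
unless it is the chain with $p=1$ in \eqref{V}.

Consider \eqref{V} when the signs $\epsilon_l$, $l\in P\cap(i,j]$, are all equal. Put
$t=\lambda_{ij}/(d-\alpha_{ij})$ and take $\xi=\alpha+\lambda/t$ on $(i,j]$. Then
$q_b=\tilde t_b/t$ and $\sum_b\lambda_{(b)}/q_b=t\sum_b\tilde d_b=\sum_b\lambda_{(b)}$. The
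sum in \eqref{positive} is thus $\sum_b\lambda_{(b)}(2-q_b-q_b^{-1})\le0$. Only the chain
with $p=1$ remains, and its term is $V_{ij}^d(\xi)$ by definition.

In all other cases the exceptional chain does not occur, and for any $R$ we can choose $\xi$
with $|\xi_l|\ge R$ for all $l\in P$. By \eqref{positive}, each contributing chain has some
$q_b<1$, and hence $|\tilde d_b|>R$. By \eqref{trivial} and \eqref{W-bound}, both sides tend
to $0$ in $\cA$ as $R\to\infty$.
\end{proof}

\subsection{Expansion of the coefficients}

A pattern adapted to $\kappa$ defines a chain for exactly one choice of $\epsilon$. So
$\tilde t_b$ and $W_\pi$ are defined for such a pattern.

\begin{prop}\label{prop-main}
In $\cA$ we have
\begin{equation}\label{main}
g_\bk(\by)=\sum_\pi C_\pi(\by)\,W_\pi,
\end{equation}
where $\pi$ runs over the patterns adapted to $\kappa$ such that
$e_b(\tilde t_b-\tilde t_{b+1})>0$ for $0\le b\le p$.
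\end{prop}

\begin{proof}
The function $f$ is holomorphic and of polynomial growth on the tube $|\Re w_l|\le3^{-l}$.
In Cauchy's formula for $g_\bk(\by)$, we may therefore replace each circle by the two lines
$\Re w_l=\pm3^{-l}$. With $\xi_l=\epsilon_l3^{-l}$ for $l\in P$, this gives
$$
g_\bk(\by)=\sum_\epsilon\int_{\Gamma_{0r}(\xi)}fK_{0r}
=\sum_\epsilon\sum_{j\in I}X_j^0(\xi)\,U_j(\xi).
$$
The second step is legitimate because $0<|\xi_{ij}|<1/2$ for all $i<j$, by \eqref{y}.

Insert \eqref{X} and \eqref{U}, and concatenate the chains. We obtain a sum over the chains
with $\kappa_{j_0j_p}=1$, in which $W_\pi L_{j_p}$ has the coefficient
\begin{equation}\label{coef}
\sum_{n=0}^p\varphi_{j_0}^{D_n}\prod_{b\ne n}\sigma_b(Y_n).
\end{equation}
Put $e_b=\sgn(\tilde t_b-\tilde t_{b+1})$. Both signs occur, since these differences add up
to $0$. Define $D^\pm$ as in Definition \ref{def-pattern}, and $Y^\pm$ in the same way from
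the $Y_b$. The $Y_b$ are distinct, and $\prod_{b\ne n}\sigma_b(Y_n)$ is the amount by which
the step function $\prod_{b=0}^p\sigma_b(v)$ decreases at $v=Y_n$. Away from the $Y_b$, this
function equals $e_0\cdots e_p$ for $Y^-<v<Y^+$ and $0$ otherwise. Since $|Y_b-D_b|<1/2$, the
sum \eqref{coef} equals $e_0\cdots e_p(\varphi_{j_0}^{D^+}-\varphi_{j_0}^{D^-})$ if
$D^-<D^+$, and $0$ if $D^-\ge D^+$.

If $D^-<D^+$, take $v$ between $Y^-$ and $Y^+$ in \eqref{abel}. We get
$\sum_b\lambda_{(b)}q_b<1$, so $|\tilde d_b|>3^{-r}\kappa_*/2>|\by|$ and $d_b\ne0$ for all
$b$. If one of the remaining conditions of Definition \ref{def-pattern} fails, the term
vanishes by Lemma \ref{lem-c} a). This proves \eqref{main}.
\end{proof}

The factors of $W_\pi$ are evaluated by the saddle point method.

\begin{lem}\label{lem-saddle}
Suppose that $\by$ is real, that $\tilde d=d-y_{ij}\ne0$, and that
$\epsilon_l=\sgn\tilde d$ on $P\cap(i,j]$. If $\xi=\by+\tilde d\kappa/\kappa_{ij}$ lies on no
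wall of $V_{ij}^d$, then
$$
V_{ij}^d(\xi)=\frac{k_{ij}!}{k_{i+1}!\cdots k_j!\ |\tilde d|\,\tilde d^{\,k_{ij}}}
\Big(\rho_{ij}^d\big(\by+\tilde d\,\bk/k_{ij}\big)+O\big(|\bk|^{-1}\big)\Big).
$$
\end{lem}

\begin{proof}
Let $J$ be the factor in front of the bracket, and let $n$ be the number of elements of
$P\cap(i,j]$. For $\Re w>0$ we have $w^{-k-1}=\int_0^\infty u^ke^{-wu}\,du/k!$. If
$\tilde d>0$, Fourier inversion therefore shows that the integral of $K_{ij}$ over the contour
of $V_{ij}^d$ is $\int_0^\infty u^{k_{ij}}e^{-\tilde du}\,du/\prod_{l\in(i,j]} k_l!=J$.
Changing the signs of the variables, we get the value $J$ for $\tilde d<0$ as well. Replacing
$k_l$ by $k_l-1$, we see that the integral of $w_lK_{ij}$ is $J\tilde dk_l/k_{ij}$ for
$l\in P\cap(i,j]$.

Move the base point to $\xi'=\by+\tilde d\,\bk/k_{ij}$, which tends to $\xi$, and expand
$\rho_{ij}^d$ at $\xi'$. The constant term gives $J\rho_{ij}^d(\xi')$, and the linear terms
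integrate to zero. With $\eta=\Im\bw$, the remainder is $O(|\eta|^2(1+|\eta|)^C)$, and
$$
|K_{ij}|\le(1+c|\eta|^2)^{-c|\bk|}\prod_{l\in P\cap(i,j]}|\xi'_l|^{-k_l-1}
$$
for some constants $C,c>0$. The contour has dimension $n-1$, so the remainder contributes
$O\big(|\bk|^{-(n+1)/2}\prod|\xi_l'|^{-k_l}\big)$. By Stirling's formula the last product is
$O(|\bk|^{(n-1)/2}|J|)$.
\end{proof}

\section{Proofs of Theorems \ref{thm-growth} and \ref{thm-asymp}}\label{sec-proofs}

Put $M(\kappa)=\prod_{l\in P}\kappa_l^{-\kappa_l}$. This is a continuous function of the
direction, and $(|\bk|!/\bk!)^{1/|\bk|}\to M(\kappa)$ when $\bk\rightsquigarrow\kappa$. So
Theorem \ref{thm-growth} is equivalent to
\begin{equation}\label{goal}
\limsup_{\bk\rightsquigarrow\kappa}|\gamma_\bk/\bk!|^{1/|\bk|}=M(\kappa)H(\kappa).
\end{equation}

We make two observations about \eqref{main} as $(\lambda,\by)\to(\kappa,0)$. First, by
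\eqref{W-bound} and $|d_b|\ge1$, we have
\begin{equation}\label{W-height}
\|W_\pi\|\le(1+o(1))\,M(\kappa)H_\pi(\kappa),
\end{equation}
uniformly in the adapted pattern $\pi$. Secondly, a fixed pattern which is not admissible at
$\kappa$ eventually does not occur in \eqref{main}. This holds simultaneously for the finitely
many patterns whose height exceeds a given positive number.

\begin{proof}[Proof of Theorem \ref{thm-asymp}]
Here $\by=0$. Take $\lambda$ close to $\kappa$. By regularity, all dominant patterns occur in
\eqref{main}. By the two observations, the sum of the other terms has seminorm less than
$M(\kappa)H(\kappa)$.

For a dominant pattern, regularity also ensures that $\kappa/t_b$ lies on no wall of the
$b$-th factor of $W_\pi$, and that no wall separates it from $\lambda/\tilde t_b$. So Lemma
\ref{lem-saddle} applies to each factor, and $\bk!\,C_\pi W_\pi$ is the term stated in the
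theorem. The $|\bk|$-th root of $\prod_bk_{(b)}!\,|d_b|^{-k_{(b)}}/\bk!$ tends to
$M(\kappa)H(\kappa)$. Hence the contribution of the non-dominant patterns is absorbed in the
error terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-growth}]
\emph{The upper bound.} Take a sequence tending to infinity in the direction $\kappa$, and
write its terms as $\bk+\bk'$, with $\bk$ supported on $P$ and $\bk'$ supported off $P$. Then
$\bk\rightsquigarrow\kappa$ and $|\bk'|=o(|\bk|)$. Let $\theta>M(\kappa)H(\kappa)$. By
Proposition \ref{prop-main} and the two observations, $\|g_\bk(\by)\|\le\theta$ for every
sufficiently small $\by$ satisfying \eqref{y}. If $\kappa$ is positive, this is what we need.

Otherwise, consider the plurisubharmonic functions
$$
\psi_\bk(\by)=\max\big(0,\ |\bk|^{-1}\log|g_\bk(\by)|-\log\theta\big)
$$
of the frozen variables. On a small polydisc centred at $0$ they are uniformly bounded, by
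Cauchy's inequality, and they tend to $0$ almost everywhere. By dominated convergence and the
sub-mean value inequality, they tend to $0$ uniformly on a smaller closed polydisc, of radius
$\tau$ say. Now
\begin{equation}\label{g-series}
g_\bk(\by)=\sum_{\bk'}\frac{\gamma_{\bk+\bk'}}{(\bk+\bk')!}\,\by^{\bk'},
\end{equation}
the sum being over all $\bk'$ supported off $P$. Cauchy's inequality gives
$|\gamma_{\bk+\bk'}|/(\bk+\bk')!\le\tau^{-|\bk'|}(\theta+o(1))^{|\bk|}$. As
$|\bk'|=o(|\bk|)$ along our sequence, this proves the inequality $\le$ in \eqref{goal}.

\emph{The lower bound at generic points.} Let $\kappa'$ range over the directions with
support $P$ near $\kappa$, and $\by$ over small real vectors supported off $P$. We use Section
\ref{sec-wall} with $\kappa'$ in place of both $\kappa$ and $\lambda$. Thus
$\tilde t_b=\kappa'_{(b)}/(d_b-y_{(b)})$, and we put
$H_\pi(\kappa',\by)=\prod_b|\tilde t_b|^{\kappa'_{(b)}}$. We claim that almost every pair
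$(\kappa',\by)$ has the following properties.
\begin{itemize}
\item[(i)] It satisfies the hypotheses of Section \ref{sec-wall}.
\item[(ii)] For each adapted pattern, $C_\pi(\by)$ and the numbers
$\rho_{j_{b-1}j_b}^{d_b}(\by+\kappa'/\tilde t_b)$ are non-zero.
\item[(iii)] Two adapted patterns with the same value of $H_\pi(\kappa',\by)$ have the same
blocks and the same $|d_1|,\ldots,|d_p|$.
\end{itemize}

Property (i) is clear. For (ii), note that $C_\pi$ is a non-zero meromorphic function of the
frozen variables. Also, the coordinates of $\by+\kappa'/\tilde t_b$ in the $b$-th block fill
an open subset of the real hyperplane $w_{(b)}=d_b$, on which $\rho_{j_{b-1}j_b}^{d_b}$ does
not vanish identically. For (iii), the difference of the two functions
$\sum_b\kappa'_{(b)}\log|\tilde t_b|$ is real analytic, and homogeneous of degree $1$ in
$\kappa'$. If it vanishes identically, we may therefore drop the constraint $|\kappa'|=1$ and
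differentiate with respect to $\kappa'_l$, for $l\in P$. This shows that the blocks containing
$l$ give the same function $\kappa'_{(b)}/|d_b-y_{(b)}|$. These blocks then coincide, and so
do the corresponding $|d_b|$. As there are only countably many patterns, the claim follows.

Fix such a pair for which \eqref{main} has at least one term, and let $H'$ be the largest value
of $H_\pi(\kappa',\by)$ among its terms. The signs $e_b$ of a term are determined by its blocks
and its $d_b$. So, by (iii), the terms of height $H'$ are distinguished by the signs of the
$d_b$ alone. By \eqref{W-bound}, Lemma \ref{lem-saddle} and (ii),
$$
g_\bk(\by)=\frac1{\bk!}\prod_{b=1}^p\frac{k_{(b)}!}{|\tilde d_b|^{k_{(b)}+1}}\
\Big(\sum_\pi A_\pi\prod_{b=1}^p(\sgn d_b)^{k_{(b)}}+o(1)\Big),
$$
where $\pi$ runs over these terms and the constants $A_\pi$ are non-zero. (The proof of (iii)
shows that the $|\tilde d_b|$ are common to these terms.) Distinct characters of
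$(\Z/2\Z)^p$ are linearly independent, so the sum over $\pi$ is non-zero for some choice of
the parities of the $k_{(b)}$. Along a sequence $\bk\rightsquigarrow\kappa'$ with these
parities,
\begin{equation}\label{generic}
|g_\bk(\by)|^{1/|\bk|}\longrightarrow M(\kappa')H' .
\end{equation}

\emph{The lower bound in general.} We may assume that $\Theta:=M(\kappa)H(\kappa)>0$. Let
$\pi$ be dominant at $\kappa$, and let $0<\tau<\Theta/4$. The inequalities \eqref{adm} with
$b=0$ and $b=p$ are strict. The others can be made strict by a small change of
$t_1,\ldots,t_p$, that is, by rescaling $\kappa$ on each block and normalising. Hence there is
a pair $(\kappa',\by)$ as in the previous step, for which $\pi$ occurs in \eqref{main}, such
that
$$
|\kappa'-\kappa|<\tau,\qquad M(\kappa')H_\pi(\kappa',\by)>\Theta-\tau,\qquad
3^r(3^r|\by|)^\tau<\Theta/2 .
$$
By \eqref{generic}, $|g_\bk(\by)|>(\Theta-\tau)^{|\bk|}$ along a sequence
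$\bk\rightsquigarrow\kappa'$.

Cauchy's inequality on $\T$ shows that the coefficients in \eqref{g-series} are
$O(3^{r|\bk|+r|\bk'|})$. So the terms with $|\bk'|>\tau|\bk|$ contribute
$O((\Theta/2)^{|\bk|})$. Since $\sum_{\bk'}|\by^{\bk'}|\le2$, for each large $\bk$ of the
sequence there is a $\bk'$ with
$$
|\bk'|\le\tau|\bk|\qquad\text{and}\qquad
\frac{|\gamma_{\bk+\bk'}|}{(\bk+\bk')!}\ge\frac14(\Theta-\tau)^{|\bk|}.
$$
Letting $\tau\to0$ and taking a diagonal sequence, we obtain the inequality $\ge$ in
\eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AET}
S. Akiyama, S. Egami and Y. Tanigawa,
\emph{Analytic continuation of multiple zeta-functions and their values at non-positive
integers}, Acta Arith. {\bf 98} (2001), 107--116.

\bibitem{BMP}
Y. Baryshnikov, S. Melczer and R. Pemantle,
\emph{Asymptotics of multivariate sequences IV: generating functions with poles on a
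hyperplane arrangement}, arXiv:2207.00717.

\bibitem{J}
D. Joyce,
\emph{Configurations in abelian categories. IV. Invariants and changing stability
conditions}, arXiv:math/0410268.

\bibitem{KC}
C. Knessl and M. W. Coffey,
\emph{An effective asymptotic formula for the Stieltjes constants},
Math. Comp. {\bf 80} (2011), 379--386.

\bibitem{MP}
D. Manchon and S. Paycha,
\emph{Nested sums of symbols and renormalised multiple zeta functions}, arXiv:math/0702135.

\bibitem{MOW}
K. Matsumoto, T. Onozuka and I. Wakabayashi,
\emph{Laurent series expansions of multiple zeta-functions of Euler-Zagier type at integer
points}, arXiv:1601.05918.

\bibitem{Ma}
Y. Matsuoka,
\emph{Generalized Euler constants associated with the Riemann zeta function},
in: Number Theory and Combinatorics (Japan, 1984), World Scientific, 1985, 279--295.

\bibitem{MS1}
P. S. Mehta and B. Saha,
\emph{Multiple polylogarithms, a regularisation process and an admissible open domain of
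convergence}, arXiv:2511.00889.

\bibitem{MS2}
P. S. Mehta and B. Saha,
\emph{Laurent type expansion of multiple polylogarithms at integer points},
arXiv:2601.17539.

\bibitem{S1}
B. Saha,
\emph{Multiple Dirichlet series associated to additive and Dirichlet characters},
arXiv:1705.05341.

\bibitem{S2}
B. Saha,
\emph{Multiple Stieltjes constants and Laurent type expansion of the multiple zeta functions
at integer points}, arXiv:1902.04389.

\bibitem{Z}
J. Zhao,
\emph{Analytic continuation of multiple zeta functions},
Proc. Amer. Math. Soc. {\bf 128} (2000), 1275--1283.

\end{thebibliography}

\end{document}
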